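\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Ground states in the mass--subcritical regime]{Ground States of Prescribed Rank for the mass--subcritical Nonlinear Schr\"odinger Equation for Orthonormal Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct ground states, in the sense of Gontier, Lewin and Nazar, for the nonlinear Schr\"odinger system for $N$ orthonormal functions in every dimension $d\ge2$ and for every mass--subcritical exponent. They exist for all $N$ if $d$ is even, and for all but finitely many $N$ if $d$ is odd. Previously the full range of exponents was covered only along an unspecified infinite sequence of values of $N$. In odd dimensions our ground states are thin rings, and their existence rests on a new lower bound for the spectral gap of the scalar soliton.
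\end{abstract}

\maketitle

\section{Introduction}

For an operator $0\le\gamma\le1$ on $L^2(\R^d)$ with density $\rho_\gamma(x)=\gamma(x,x)$, the Lieb--Thirring inequality \cite{LT} reads
\begin{equation}\label{eq:LT}
\Tr(-\Delta\gamma)\ge K_{\rm LT}(d)\int_{\R^d}\rho_\gamma^{1+\frac2d}\,dx .
\end{equation}
Together with H\"older's inequality, it shows that for $1<q<1+2/d$ the energy
\[
\cE(\gamma)=\Tr(-\Delta\gamma)-\frac1q\int_{\R^d}\rho_\gamma^q\,dx
\]
is bounded from below by $-C\Tr\gamma$. This is the mass--subcritical regime. For $d=3$ and $q=4/3$, the nonlinear term is the Dirac exchange energy of density functional theory. The stationary states of $N$ fermions are the orthonormal solutions of
\begin{equation}\label{eq:NLS}
(-\Delta-\rho_\gamma^{q-1})u_j=-\mu_ju_j,\qquad \gamma=\sum_{j=1}^N|u_j\rangle\langle u_j| .
\end{equation}
Gontier, Lewin and Nazar singled out those which fill the energy levels from the bottom.

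\begin{definition}[{\cite[Definition 1]{GLN}}]\label{def:gs}
A \emph{ground state of rank $N$} is a solution $u_1,\dots,u_N\in H^1(\R^d,\C)$ of \eqref{eq:NLS}, orthonormal in $L^2(\R^d)$, for which $-\mu_1<-\mu_2\le\dots\le-\mu_N\le0$ are the $N$ lowest eigenvalues of $-\Delta-\rho_\gamma^{q-1}$, counted with multiplicity.
\end{definition}

They asked for which $q$ and $N$ ground states exist. Every minimizer of $\cE$ among projections of rank $N$ is a ground state. By proving binding inequalities for this problem, they obtained ground states for all $N$ when $q$ is below a threshold $q_c(d)$, with the numerical bounds $q_c(2)>1.530$ and $q_c(3)>1.444$. For a general subcritical $q$ and $d\ge2$, they obtained ground states along an infinite sequence of ranks, which is not identified beyond $N=1,2$ \cite[Theorems 3 and 4]{GLN}.

In the mass--supercritical case, Duong, Le, Nam and Nguyen \cite{DLNN}, continuing the work of Hong, Kwon and Yoon \cite{HKY}, proved for $d\ge3$ that the interpolation inequality has a finite-rank optimizer and that large ranks are excluded. The opposite behavior expected in the subcritical case is the first part of \cite[Conjecture 1.1]{DLNN}, which was left open there.

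\begin{conjecture}[Ground states of every rank]\label{con}
If $d\ge2$ and $1<q<1+2/d$, then \eqref{eq:NLS} has a ground state of rank $N$ for every $N\ge2$.
\end{conjecture}

Later work has dealt with external Coulomb potentials \cite{CG}, the one-dimensional problem \cite{CGLW} and the limit $q\to1$ \cite{CGLY}. The one-dimensional Lieb--Thirring conjecture has now been proved \cite{RS,OAI}. To our knowledge, Conjecture \ref{con} was not known in any dimension.

The obstruction is the following. Two distant clusters attract each other through the nonlinearity and repel each other through the orthogonality constraint. The argument of \cite{GLN} shows that attraction wins if the ratio of their last eigenvalues, the smaller over the larger in modulus, exceeds $(q-1)^2$. This ratio is not under control as $q$ approaches $1+2/d$.

We avoid comparing clusters altogether by using complex orbitals of definite angular momentum. With ground states understood as in Definition \ref{def:gs}, this proves Conjecture \ref{con} in even dimensions, and up to finitely many ranks in odd dimensions.

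Our results have two limitations. First, for odd $d$ the number of possibly missing ranks depends on $q$ and is not explicit. Second, the ground states are obtained by minimizing within symmetry classes, and we do not claim that they are global minimizers of $\cE$. The stronger variational form of the conjecture, namely the binding conjecture of \cite{GLN}, is not settled here.

\section{Main results}

\subsection{Even dimensions}
If $d$ is even, we identify $\R^d$ with $\C^{d/2}$ and set $(U_\theta f)(x)=f(e^{i\theta}x)$. Let
\[
\cK_N=\{0\le\gamma\le1:\ \Tr\gamma\le N,\ \Tr(-\Delta\gamma)<\infty,\ U_\theta\gamma=\gamma U_\theta\text{ for all }\theta\}.
\]

\begin{theorem}[Ground states of every rank]\label{thm:even}
Let $d\ge2$ be even and $1<q<1+2/d$. For every $N\ge1$ there exists a ground state of rank $N$ with $\mu_N>0$, which minimizes $\cE$ over $\cK_N$. For $d=2$ its density is radial.
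\end{theorem}

The proof is short and uses two properties of the circle action. Its orbits grow at infinity, which gives compactness as in \cite{Strauss,Lions82}. Its complex irreducible representations are one-dimensional, so the symmetry never forces a fractional occupation of the last level.

\subsection{Odd dimensions}
For odd $d$, no group has both properties. Every abelian subgroup of $O(d)$ leaves a line invariant, and a cluster can escape along it. We therefore look for solutions which stay far from an axis.

Write $x=(r\cos\theta,r\sin\theta,z)$ with $z\in\R^{d-2}$, and put
\begin{equation}\label{eq:param}
n=d-1,\qquad \eps=q-1,\qquad \beta=1-\frac{3\eps}{2-(n-2)\eps}.
\end{equation}
The condition $1<q<1+2/d$ becomes $0<\eps<2/(n+1)$, and it gives $0<\beta<1$. Let $Q$ be the unique positive, radial, decaying solution \cite{Kwong} of
\[
-\Delta Q+Q=Q^{1+2\eps}\quad\text{in }\R^n .
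\]

\begin{theorem}[Ground states of every large rank]\label{thm:odd}
Let $d\ge3$ and $1<q<1+2/d$. There exists $N_0=N_0(d,q)$ such that for every $N\ge N_0$ there is a ground state $\gamma_N$ of rank $N$ with $\mu_N>0$. Its orbitals have the form
\[
u_m=f_m(r,|z|)\,e^{im\theta},\qquad f_m\ge0,\qquad -N/2<m\le N/2 .
\]
Moreover, there are constants $t_*,\kappa>0$ depending only on $d,q$, and radii $R_N$ with $R_N/N\to t_*$, such that
\begin{equation}\label{eq:profile}
\sup_{x\in\R^d}\big|\rho_{\gamma_N}(x)^{\eps}-\kappa^2Q\big(\kappa(r-R_N),\kappa z\big)^{2\eps}\big|\to0\qquad\text{as }N\to\infty .
\end{equation}
\end{theorem}

The particles form a one-dimensional Fermi gas along a circle. The radius is selected by the balance between Fermi pressure and attraction, and this balance places the Fermi level at $-\beta\kappa^2$. The ring is a ground state provided that every transversal excitation lies above this level. This is the content of the next result.

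\begin{theorem}[Spectral gap of the soliton]\label{thm:gap}
Let $n\ge2$ and $0<\eps<2/(n+1)$, and define $\beta$ by \eqref{eq:param}. Then the second min--max value of $-\Delta-Q^{2\eps}$ on $L^2(\R^n)$ is strictly larger than $-\beta$.
\end{theorem}

Equivalently, the linearized operator $L_-=-\Delta+1-Q^{2\eps}$ has no spectrum in $(0,1-\beta]$. As $\eps\uparrow2/(n+1)$, this interval exhausts the gap $(0,1)$ below the essential spectrum. Properties of this kind have been investigated numerically \cite{DS,CGNT}, and were proved for the cubic equation in $\R^3$ by means of very accurate approximations of $Q$ \cite{CHS,LY}. Our proof needs no approximation of $Q$. It combines differential inequalities for $Q^{-\eps}$, the pressure variable familiar from rigidity theorems (see e.g.\ \cite{DEL}), with an explicit supersolution.

For Theorem \ref{thm:odd} we also use the truncation method of del Pino and Felmer \cite{dPF}. The selection of the radius is analogous to concentration on spheres for scalar equations \cite{AMN}, with the Fermi pressure in place of an external potential.

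\medskip
\noindent\textbf{Organization of the paper.} Theorems \ref{thm:even}, \ref{thm:odd} and \ref{thm:gap} are proved in Sections \ref{sec:even}, \ref{sec:odd} and \ref{sec:gap}, respectively. Section \ref{sec:gap} is independent of the other two.

\medskip
\noindent\textbf{Notations and conventions.} We write $\|\cdot\|$ for the $L^2$ norm and $\lambda_j(A)$ for the $j$-th min--max value of $A$. The constants $C,c>0$ may change from line to line. We will use the following consequence of \eqref{eq:LT}: if $0\le\gamma\le1$ and $\Tr\gamma\le N$, then
\begin{equation}\label{eq:apriori}
\int\rho_\gamma^q\le CN^{1-d\eps/2}\,\Tr(-\Delta\gamma)^{d\eps/2},\qquad\text{where } d\eps/2<1 .
\end{equation}

\section{Proof of Theorem \ref{thm:even}}\label{sec:even}

\noindent\textbf{Step 1} (Existence of a minimizer). Let $\{\gamma_k\}\subset\cK_N$ be a minimizing sequence, with densities $\rho_k$. By \eqref{eq:apriori} its kinetic energy is bounded. Along a subsequence, $(1-\Delta)^{1/2}\gamma_k(1-\Delta)^{1/2}$ converges weakly-$*$ in the trace class. The corresponding limit $\gamma$ of $\gamma_k$ belongs to $\cK_N$, the kinetic energy is lower semicontinuous, and $\rho_k\to\rho_\gamma$ in $L^1_{\rm loc}$ by Rellich's theorem.

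The functions $\sqrt{\rho_k}$ are bounded in $H^1$ by the Hoffmann--Ostenhof inequality $\|\nabla\sqrt{\rho_k}\|^2\le\Tr(-\Delta\gamma_k)$. They are also invariant under $x\mapsto e^{i\theta}x$. The orbit of $x$ is a circle of radius $|x|$, so the mass of $\rho_k$ in the unit ball centered at $x$ is at most $CN/|x|$. Summing the Gagliardo--Nirenberg inequality over a covering by unit balls gives
\[
\int_{|x|>R}\rho_k^{1+2/d}\le C(N/R)^{2/d}\,\|\sqrt{\rho_k}\|_{H^1}^2
\]
for large $R$. By interpolation, $\rho_k\to\rho_\gamma$ in $L^q(\R^d)$. Hence $\gamma$ is a minimizer.

\medskip
\noindent\textbf{Step 2} (Structure of the minimizer). Let $H=-\Delta-\rho_\gamma^{q-1}$. The potential lies in $L^{q/(q-1)}$, and $q/(q-1)>1+d/2$. Thus $\sigma_{\rm ess}(H)=[0,\infty)$, and eigenfunctions with negative eigenvalue decay exponentially. By strict convexity of $t\mapsto t^q$,
\begin{equation}\label{eq:concave}
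\cE(\gamma')\le\cE(\gamma)+\Tr H(\gamma'-\gamma)\qquad\text{for all }\gamma'\in\cK_N,
\end{equation}
with equality only if $\rho_{\gamma'}=\rho_\gamma$.

Let $N'$ be the minimum of $N$ and the number of negative eigenvalues of $H$. The unitaries $U_\theta$ commute with $H$ and with each other. We can therefore choose orthonormal eigenfunctions for the $N'$ lowest eigenvalues which are also eigenfunctions of every $U_\theta$. The projection $P$ onto their span belongs to $\cK_N$, and $\Tr HP\le\Tr H\gamma$ by the min--max principle. By \eqref{eq:concave}, $P$ is a minimizer and $\rho_P=\rho_\gamma$.

\medskip
\noindent\textbf{Step 3} (No loss of mass). Suppose that $N'<N$. Take a normalized radial function $\psi\in C_c^\infty(\{1<|x|<2\})$, and put
\[
\psi_L=L^{-d/2}\psi(\cdot/L),\qquad \varphi_L=(1-P)\psi_L .
\]
Then $P+|\varphi_L\rangle\langle\varphi_L|\in\cK_N$ and $\|\varphi_L-\psi_L\|_{H^1}\le Ce^{-cL}$. Since $(a+b)^q\ge a^q+b^q$ for $a,b\ge0$,
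\[
\cE(P+|\varphi_L\rangle\langle\varphi_L|)-\cE(P)\le CL^{-2}-cL^{-d\eps}+Ce^{-cL}.
\]
The right side is negative for large $L$, because $d\eps<2$. This contradicts minimality, so $N'=N$. As the lowest eigenvalue of $H$ is simple, $P$ is a ground state of rank $N$. \qed

\section{Proof of Theorem \ref{thm:odd}}\label{sec:odd}

We write $\xi=(r,z)$, so that $dx=2\pi r\,d\xi$ for functions independent of $\theta$. We put $I_N=\mathbb Z\cap(-N/2,N/2]$. All terms $o(1)$ refer to the limit $N\to\infty$.

\subsection{The limiting problem}
For $t>0$ and $w\in H^1(\R^n)$, let
\[
e_t(w)=\int_{\R^n}|\nabla w|^2-\frac{(2\pi t)^{-\eps}}q\int_{\R^n}|w|^{2q}.
\]
By scaling, there is a constant $c_0>0$ such that
\begin{equation}\label{eq:scaling}
\inf_{\|w\|^2=\nu}e_t(w)=-c_0\,\nu\Big(\frac\nu t\Big)^{\alpha},\qquad \alpha=\frac{2\eps}{2-n\eps}\in(0,2).
\end{equation}
Minimizing sequences for \eqref{eq:scaling} are precompact in $H^1$ up to translations \cite{Lions84}. The nonnegative minimizer is unique up to translations \cite{Kwong}.

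Since $\alpha<2$, the function $t\mapsto(12t^2)^{-1}-c_0t^{-\alpha}$ has a unique minimizer $t_*$, with minimal value $e_*<0$. Let $w_*$ be the positive radial minimizer in \eqref{eq:scaling} for $t=t_*$ and $\nu=1$. With $V_*=(2\pi t_*)^{-\eps}w_*^{2\eps}$ we have
\[
(-\Delta-V_*)w_*=-\kappa^2w_*,\qquad \kappa^2=(1+\alpha)c_0t_*^{-\alpha},\qquad V_*=\kappa^2Q(\kappa\,\cdot)^{2\eps}.
\]
The stationarity condition $(6t_*^2)^{-1}=\alpha c_0t_*^{-\alpha}$ gives
\begin{equation}\label{eq:fermi}
-\kappa^2+\frac1{4t_*^2}=-\beta\kappa^2=e_* .
\end{equation}

\subsection{Existence of minimizers for the restricted problem}
Let $b=|e_*|/2$ and
\[
S_N=\{x:\ r\ge t_*N/2,\ |x|\le2t_*N\}.
\]
We truncate the nonlinearity outside $S_N$ by setting
\[
g(x,s)=\begin{cases}s^\eps,&x\in S_N,\\ \min\{s^\eps,\ b(1+|x|/N)^{-1}\},&x\notin S_N,\end{cases}
\qquad G(x,s)=\int_0^sg(x,s')\,ds' .
\]
The function $G(x,\cdot)$ is convex, and $G(x,s)\le s^q/q$. We minimize
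\[
\cE_N=\sum_{m\in I_N}\|\nabla u_m\|^2-\int G(x,\rho)\,dx,\qquad \rho=\sum_{m\in I_N}f_m^2,
\]
over all families $u_m=f_m(r,|z|)e^{im\theta}\in H^1(\R^d)$ with $f_m\ge0$ and $\|u_m\|\le1$. The $u_m$ are automatically orthogonal.

\begin{lemma}[Existence and uniform bounds]\label{lem:exist}
A minimizer exists. Put $V=g(x,\rho)$ and $H=-\Delta-V$, and let $h_m$ be the restriction of $H$ to the functions $f(\xi)e^{im\theta}$. Then the following hold.
\begin{itemize}
\item[(i)] $Hu_m=\lambda_1(h_m)u_m$ and $\lambda_1(h_m)\le0$. If $\lambda_1(h_m)<0$, then $\|u_m\|=1$.
\item[(ii)] $\cE_N\le N(e_*+o(1))$ and $\int\rho^q\le CN$.
\item[(iii)] $\sqrt\rho$ is bounded and Lipschitz, uniformly in $N$.
\end{itemize}
\end{lemma}

\begin{proof}
Minimizing sequences are bounded in $H^1$ by \eqref{eq:apriori}. The nonlinear term is weakly continuous, since $G(x,s)\le b(1+|x|/N)^{-1}s$ outside a bounded set. Hence a minimizer exists.

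By convexity of $G$, as in \eqref{eq:concave}, each $u_m$ minimizes $\langle u,Hu\rangle$ within its class. This quadratic form does not increase if $f$ is replaced by the square root of the average of $|f|^2$ over $O(d-2)$. Thus $u_m$ minimizes it among all $u=f(\xi)e^{im\theta}$ with $\|u\|\le1$. Since $V\ge0$, we have $\lambda_1(h_m)\le0$, and (i) follows.

For (ii), take $f_m=(2\pi r)^{-1/2}w(r-t_*N,z)$ for all $m$, where $w\in C_c^\infty(\R^n)$ is nonnegative, radial and normalized. As $\sum_{m\in I_N}m^2=N^3/12+O(N)$, the energy per particle tends to $e_{t_*}(w)+(12t_*^2)^{-1}$. Letting $w\to w_*$ gives the first bound. The second follows from \eqref{eq:apriori}.

For (iii), note that $V\in L^{q/\eps}$ with $q/\eps>d/2$, so the $u_m$ are bounded for each fixed $N$. Let $\Pi$ be the spectral projection of $H$ onto $(-\infty,0]$. The Feynman--Kac formula gives
\[
\rho(x)\le\Pi(x,x)\le e^{\tau\|V\|_\infty}(4\pi\tau)^{-d/2}\qquad\text{for all }\tau>0 .
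\]
Choosing $\tau=\|V\|_\infty^{-1}$ yields $\|\rho\|_\infty\le C\|\rho\|_\infty^{d\eps/2}$. Hence $\rho$, $V$ and $\Pi(x,x)$ are bounded uniformly in $N$.

Every $u$ in the range of $\Pi$ now satisfies $\|u\|_\infty+\|Hu\|_\infty\le C\|u\|$, and therefore $\|\nabla u\|_\infty\le C\|u\|$. Applying this to linear combinations of the $u_m$ gives $\sum_m|\nabla u_m(x)|^2\le C$, which proves (iii).
\end{proof}

\subsection{Structure of the minimizer}

\begin{lemma}[Concentration on a circle]\label{lem:ring}
There exist $\xi_N=(R_N,0)$ with $R_N/N\to t_*$ such that
\[
\sup_{x\in S_N}|V(x)-V_*(\xi-\xi_N)|\to0 .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1} (Localization). Tile $\R^n$ by cubes of side $N^{1/2}$. Choose a partition of unity $\sum_j\chi_j(\xi)^2=1$ with $\sum_j|\nabla\chi_j|^2\le CN^{-1/2}$, which coincides with the indicator functions of the cubes outside the $N^{1/4}$-neighborhood $T$ of their faces. Averaging over translations of the tiling, we can arrange that
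\[
\int_{\xi\in T}\rho^q\,dx\le CN^{-1/4}\int\rho^q\,dx=o(N).
\]
Define
\[
w^N=\Big(\frac{2\pi r\rho}N\Big)^{1/2},\qquad w_j=\chi_jw^N,\qquad \nu_j=\|w_j\|^2_{L^2(d\xi)},
\]
where $w^N$ is extended by zero to $r\le0$, and
\[
M_j=\frac1{N^3}\sum_{m\in I_N}\Big(m^2+\frac1{12}\Big)\|\chi_ju_m\|^2 .
\]
Then $\sum_j\nu_j\le1$. Moreover, $m^2+\frac1{12}=\int_{m-1/2}^{m+1/2}k^2\,dk$ and $\sum_j\|\chi_ju_m\|^2\le1$. The bathtub principle therefore gives, for every set $A$ of indices,
\begin{equation}\label{eq:bathtub}
12\sum_{j\in A}M_j\ge\Big(\sum_{j\in A}\nu_j\Big)^3 .
\end{equation}

Let $J$ be the set of $j$ for which the support of $\chi_j$ meets $S_N$. On such a support we have $r=t_jN(1+O(N^{-1/2}))$ for some $t_j\in[t_*/3,3t_*]$. The Hoffmann--Ostenhof inequality gives, for $j\in J$,
\[
\sum_m\|\nabla(\chi_ju_m)\|^2\ge N\int\Big(|\nabla w_j|^2-\frac{w_j^2}{4r^2}\Big)d\xi+\sum_mm^2\|r^{-1}\chi_ju_m\|^2 .
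\]
For $j\notin J$ we only use $G(x,s)\le bs$. By the IMS formula and Lemma \ref{lem:exist}(ii),
\begin{equation}\label{eq:lower}
e_*+o(1)\ge\sum_{j\in J}\Big(e_{t_j}(w_j)+\frac{M_j}{t_j^2}\Big)-b\sum_{j\notin J}\nu_j .
\end{equation}

\medskip
\noindent\textbf{Step 2} (A single ring). We discard the indices with $\nu_j=0$ and put $p_j=12M_j/\nu_j^3$. By \eqref{eq:bathtub}, $p_j\ge1$. Using \eqref{eq:scaling} and minimizing over $t_j$, we find
\begin{equation}\label{eq:cell}
e_{t_j}(w_j)+\frac{M_j}{t_j^2}\ge\nu_j\Big(\frac{p_j}{12}\Big(\frac{\nu_j}{t_j}\Big)^2-c_0\Big(\frac{\nu_j}{t_j}\Big)^\alpha\Big)\ge e_*\,\nu_j\,p_j^{-\alpha/(2-\alpha)} .
\end{equation}
Fix $\delta>0$ and let $A=\{j\in J:p_j\le1+\delta\}$. Since $b<|e_*|$, the bounds \eqref{eq:lower} and \eqref{eq:cell} force $\sum_{j\in A}\nu_j\to1$. By \eqref{eq:bathtub},
\[
\Big(\sum_{j\in A}\nu_j\Big)^3\le(1+\delta)\sum_{j\in A}\nu_j^3\le(1+\delta)\max_{j\in J}\nu_j^2 .
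\]
As $\delta$ is arbitrary, there is an index $j=j(N)\in J$ with $\nu_j\to1$.

\medskip
\noindent\textbf{Step 3} (Convergence). The remaining indices contribute at least $-o(1)$ to \eqref{eq:lower}. Thus, for $j=j(N)$,
\[
e_{t_j}(w_j)+\frac1{12t_j^2}\le e_*+o(1).
\]
It follows that $t_j\to t_*$ and that $w_j/\|w_j\|$ is a minimizing sequence for $e_{t_*}$. Also $\|w^N-w_j\|^2\le1-\nu_j\to0$. Hence there are points $\xi_N=(R_N,z_N)$ with $R_N/N\to t_*$ and
\[
\|w^N-w_*(\cdot-\xi_N)\|_{L^2(d\xi)}\to0 .
\]
Since $w^N$ is even in $z$, we have $z_N\to0$, and we may take $z_N=0$. By Lemma \ref{lem:exist}(iii), the functions $w^N$ are uniformly Lipschitz on $\{t_*N/4\le r\le4t_*N\}$, so the convergence is uniform on $S_N$. The claim follows because $V=\rho^\eps$ on $S_N$.
\end{proof}

\subsection{Conclusion of Theorem \ref{thm:odd}}

\textbf{Step 1} (The occupied levels). We test $h_m$ with $(2\pi r)^{-1/2}w(\xi-\xi_N)e^{im\theta}$, where $w\in C_c^\infty$ is close to $w_*$. By Lemma \ref{lem:ring} and \eqref{eq:fermi},
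\begin{equation}\label{eq:occupied}
\max_{m\in I_N}\lambda_1(h_m)\le-\kappa^2+\frac{N^2}{4R_N^2}+o(1)=-\beta\kappa^2+o(1).
\end{equation}
By Lemma \ref{lem:exist}(i), the $u_m$ are orthonormal for large $N$.

\medskip
\noindent\textbf{Step 2} (Removing the truncation). Let $\Gamma_N\subset\R^d$ be the circle $\{\xi=\xi_N\}$. By Lemma \ref{lem:ring} and the definition of $g$, there is a constant $\Lambda$ such that, for large $N$, we have $V\le b$ whenever $\dist(x,\Gamma_N)\ge\Lambda$. Recall that $\beta\kappa^2=2b$. Kato's inequality and \eqref{eq:occupied} give
\[
(-\Delta+b/2)\sqrt\rho\le C\,\mathbf 1_{\{\dist(x,\Gamma_N)\le\Lambda\}} .
\]
Convolving with the Green function of $-\Delta+b/2$, we obtain
\[
\rho(x)\le Ce^{-c\,\dist(x,\Gamma_N)} .
\]
Outside $S_N$ we have $\dist(x,\Gamma_N)\ge c(N+|x|)$. Thus for large $N$ the truncation is inactive, and $V=\rho^\eps$ on all of $\R^d$. This proves \eqref{eq:NLS} and \eqref{eq:profile}.

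\medskip
\noindent\textbf{Step 3} (The empty levels). We have $H=\bigoplus_{m\in\mathbb Z}h_m$. The min--max values of $h_m$ depend only on $|m|$ and are nondecreasing in $|m|$. In particular,
\[
\lambda_1(h_{m'})\ge\max_{m\in I_N}\lambda_1(h_m)\qquad\text{for every }m'\notin I_N .
\]
It remains to show that $\lambda_2(h_0)$ also lies above the occupied levels.

Choose smooth functions of $r$ with $\zeta_1^2+\zeta_2^2=1$ and derivatives $O(1/N)$, such that $\zeta_1=0$ for $r\le R_N/4$ and $\zeta_1=1$ for $r\ge R_N/2$. Let $f\in H^1(\R^d)$ be normalized and independent of $\theta$, and put $v=(2\pi r)^{1/2}\zeta_1f$. By \eqref{eq:profile}, $V=o(1)$ on the support of $\zeta_2$. The IMS formula gives, uniformly in $f$,
\[
\langle f,Hf\rangle\ge\int_{\R^n}\big(|\nabla v|^2-V_*(\xi-\xi_N)|v|^2\big)\,d\xi-o(1).
\]
Under the single linear condition $v\perp w_*(\cdot-\xi_N)$, the integral is at least $\lambda_2(-\Delta-V_*)$, since this number is nonpositive and $\|v\|\le1$. Hence
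\[
\lambda_2(h_0)\ge\kappa^2\lambda_2(-\Delta-Q^{2\eps})-o(1).
\]
By Theorem \ref{thm:gap}, the right side exceeds the right side of \eqref{eq:occupied} for large $N$. Therefore $\{\lambda_1(h_m)\}_{m\in I_N}$ are the $N$ lowest eigenvalues of $H$, and the lowest one is simple. \qed

\section{Proof of Theorem \ref{thm:gap}}\label{sec:gap}

In this section $r$ is the radial variable in $\R^n$, $V=Q^{2\eps}$ and $q=1+\eps$. A prime denotes $d/dr$ and a dot denotes $r\,d/dr$. We use the standard facts that $Q$ is smooth, that $Q'<0$ for $r>0$, that $V(0)>1$, and that $Q$ decays exponentially with $Q'/Q\to-1$.

\subsection{Differential inequalities for the soliton}
Define
\begin{gather*}
y=-\frac{Q'}Q,\qquad a=\frac yr,\qquad \sigma=ry,\qquad X=-\frac{\dot a}a,\\
\Omega=\eps\sigma-X,\qquad Y=\frac\Omega{r^2},\qquad \eta=\frac Y{\eps a}.
\end{gather*}
Apart from $y$, these are smooth even functions of $r$. We have $a>0$, $X(0)=0$ and $X=\eps\sigma(1-\eta)$. The equation for $Q$ reads $y'=y^2+V-1-(n-1)a$. Using $V'=-2\eps yV$, it gives
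\begin{gather}
\frac Va=\frac1a+n-\sigma-X,\qquad \dot\sigma=\sigma(2-X),\label{eq:basic}\\
\dot X=2\eps\sigma\frac Va-2\sigma(1-X)-X(n-X).\label{eq:X}
\end{gather}

Let $P=Q^{-\eps}$. Then $\Omega=\big(\log(P'/r)\big)^{\displaystyle\cdot}$, so $P$ is a convex function of $r^2$ if and only if $Y\ge0$. Put $k=(\Delta P)'/P'$. From $\Delta P=\eps P(qy^2+V-1)$ we obtain $k=\eps qy^2+2qy'-\eps V-\eps$. The equation for $y$ turns this into the two expressions
\begin{align}
k&=(2+\eps)a(1+\Omega)-(n-1)\eps a-2\eps,\label{eq:k1}\\
k&=\eps^2+q(n-1)\eps a+(2+\eps)\big(qa(1-X)-\eps V\big).\label{eq:k2}
\end{align}
Differentiating $\Omega$ and $k$, we find
\begin{equation}\label{eq:system}
\dot Y=k-(n+2)Y-r^2Y^2,\qquad k'=2y\big(k-\eps^2-q(n-1)Y\big).
\end{equation}
As $r\to\infty$ we have $y\to1$ and $y'\to0$. Consequently $k\to\eps^2$, $\Omega/r\to\eps$ and $Y\to0$. Integrating the second equation from infinity gives
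\begin{equation}\label{eq:average}
k(r)-\eps^2=q(n-1)\int_r^\infty Y(s)\,\frac{2y(s)Q(s)^2}{Q(r)^2}\,ds ,
\end{equation}
where the weight has integral one. Note also that $q(n-1)<n+1$.

\begin{lemma}[Convexity]\label{lem:convex}
We have $Y>0$ and $Y'\le0$. In particular,
\[
0\le k-\eps^2\le q(n-1)Y .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1} ($X\le2$). This is the classical monotonicity of $\sigma$ \cite{Kwong}; we recall a proof. The Pohozaev function
\[
J=r^n(Q'^2-Q^2+VQ^2/q)+(n-2)r^{n-1}QQ'
\]
vanishes at $0$ and at $\infty$, and $J'=r^{n-1}Q^2\big((2-n\eps/q)V-2\big)$. Since $V$ decreases, $J'$ changes sign once, from positive to negative. Thus $J>0$ for $r>0$, and
\[
\dot\sigma=\frac J{r^{n-2}Q^2}+\frac{\eps r^2V}q>0 .
\]

\noindent\textbf{Step 2} ($\Omega\ge-1$). By \eqref{eq:system}, $\dot\Omega=r^2k-\Omega(n+\Omega)$. At a point where $\Omega=-1$, this and \eqref{eq:k1} give
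\[
\dot\Omega=(n-1)(1-\eps\sigma)-2\eps r^2 .
\]
The right side is strictly decreasing in $r$. So $\Omega$ cannot go below $-1$ and come back. Since $\Omega(0)=0$ and $\Omega\to\infty$, the claim follows.

\medskip
\noindent\textbf{Step 3} ($Y>0$). Otherwise $Y$ attains a nonpositive minimum at some $r_0\ge0$. At that point $\dot Y=0$, so $k=(n+2+\Omega)Y\le(n+1)Y$. On the other hand, \eqref{eq:average} gives
\[
k(r_0)\ge\eps^2+q(n-1)Y(r_0)>(n+1)Y(r_0),
\]
a contradiction.

\medskip
\noindent\textbf{Step 4} ($Y'\le0$). The function $Z=Y'/y$ is smooth and even, and it tends to $0$ at infinity by \eqref{eq:system}. Suppose that it has a positive maximum $Z_0$. Integrating by parts in \eqref{eq:average}, we get
\[
k-\eps^2-q(n-1)Y=q(n-1)\int_r^\infty Y'(s)\frac{Q(s)^2}{Q(r)^2}\,ds\le\frac{q(n-1)}2Z_0 .
\]
Thus $k'/y\le q(n-1)Z_0$. Differentiating the first equation in \eqref{eq:system} yields
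\[
\dot Z+(n+4-X+2\Omega)Z=\frac{k'}y-\frac{2Y^2}a .
\]
At the maximum point, Steps 1 and 3 give $(n+2)Z_0\le q(n-1)Z_0$, which is false.

The last assertion of the lemma follows from \eqref{eq:average}.
\end{proof}

From now on we put
\[
\omega=\frac{(n-1)\eps}{2+\eps}\in(0,1).
\]

\begin{lemma}[An invariant region]\label{lem:region}
We have $0<\eta<1$, $0\le X<1+\omega$ and
\begin{equation}\label{eq:Vlower}
\frac Va\ge\frac q\eps\big(1-X+\omega(1-\eta)\big).
\end{equation}
Moreover, at every point where $X\le1$,
\begin{equation}\label{eq:barrier}
\eta\le\frac{(1-\omega)(3+\omega)}{(3-\omega)(3+\omega-2X)} .
\end{equation}
\end{lemma}

\begin{proof}
Write $k-\eps^2=q(n-1)\eps a\vartheta$. By Lemma \ref{lem:convex}, $\eta>0$ and $0\le\vartheta\le\eta$. The identities \eqref{eq:k2} and \eqref{eq:k1} become
\[
\frac Va=\frac q\eps\big(1-X+\omega(1-\vartheta)\big),\qquad \frac\eps a=1+\Omega-\omega-q\omega\vartheta .
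\]
The first of these gives \eqref{eq:Vlower}, and also $X<1+\omega$ because $V>0$.

By \eqref{eq:system}, $\dot\eta=k/(\eps a)-(n+2)\eta+\eta(X-\Omega)$. We insert the second identity, and use $\Omega(1-\eta)=\eta X$ and $q(n-1-\omega)=n-1+\omega$. This gives
\begin{equation}\label{eq:eta}
\begin{aligned}
\dot\eta&=1-\omega+(n-1+\omega)\vartheta-(n+2-2X)\eta\\
&\le1-\omega-(3-\omega-2X)\eta .
\end{aligned}
\end{equation}
Since $X=\eps\sigma(1-\eta)$ and $\eps\sigma=X+\Omega$, it follows that
\begin{equation}\label{eq:Xlower}
\dot X=X(2-X)-\eps\sigma\dot\eta\ge X(1+\omega-X)+2\Omega(1-X).
\end{equation}

At $r=0$, \eqref{eq:eta} gives $\eta(0)\le\eta_+:=(1-\omega)/(3-\omega)<1$. Thus $X>0$ for small $r>0$. By \eqref{eq:Xlower}, $\dot X>0$ at every $r>0$ where $X=0$ or $X=1$. Hence $X>0$ for $r>0$, so $\eta<1$, and $\{X\le1\}$ is an interval containing $0$.

On this interval let $W=\eta(1-\lambda X)$, where $\lambda=2/(3+\omega)$. From \eqref{eq:eta} and \eqref{eq:Xlower},
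\[
\dot W\le(3-\omega)(1-\lambda X)(\eta_+-W)+\lambda\eta X\big[2\omega(1-\lambda X)-(1+\omega-X)\big].
\]
The square bracket is affine in $X$. It equals $\omega-1<0$ at $X=0$, and $\omega(\omega-1)/(3+\omega)<0$ at $X=1$. Since $W(0)\le\eta_+$, we conclude that $W\le\eta_+$, which is \eqref{eq:barrier}.
\end{proof}

\subsection{The non-radial sectors}
On spherical harmonics of degree one, $-\Delta-V$ acts as
\[
H_1=-\frac{d^2}{dr^2}-\frac{n-1}r\frac d{dr}+\frac{n-1}{r^2}-V\qquad\text{on }L^2(r^{n-1}dr).
\]

\begin{lemma}\label{lem:pwave}
We have $\lambda_1(H_1)>-\beta$.
\end{lemma}

\begin{proof}
Put $L=2/\eps>3$, $\ell=L-n-1>0$ and $\bar\beta=1-\beta$. Then
\begin{equation}\label{eq:relations}
\bar\beta=\frac3{\ell+3},\qquad \ell+3=(1-\omega)(L+1),\qquad \ell+3\omega=(1-\omega)(L-2).
\end{equation}
We also set $R=(L+2)\omega=n-1+\omega$ and
\[
\delta=(1-\omega)\frac{2(L-2)}{3(4L-3)},\qquad \nu=\frac{(1+\delta)\bar\beta L}2 .
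\]
We will show that
\[
\varphi=r\,a^\nu Q^\beta
\]
is a positive supersolution of $H_1+\beta$.

\medskip
\noindent\textbf{Step 1} (Reduction to a bilinear function). With $\tau=\beta\sigma+\nu X$, we have $(H_1+\beta)\varphi=F\varphi$, where
\[
F=r^{-2}(\dot\tau+n\tau-\tau^2)-V+\beta .
\]
By \eqref{eq:basic} and \eqref{eq:X},
\[
\frac Fa=(2\eps\nu-\bar\beta)\frac Va+2\beta-2\nu+\beta\bar\beta\sigma+2\nu\bar\beta X-\eps\nu(\nu-1)X(1-\eta).
\]
We divide by $\bar\beta$ and note that $\eps\nu=(1+\delta)\bar\beta$. We then use \eqref{eq:Vlower} with $q/\eps=(L+2)/2$, together with
\[
\sigma=\frac{LX}{2(1-\eta)}\ge\frac{LX(1+\eta)}2 .
\]
This gives $F/(\bar\beta a)\ge B(X,\eta)$, where
\begin{align*}
B(X,\eta)={}&\big(\tfrac12+\delta\big)(L+2)\big(1-X+\omega(1-\eta)\big)+\tfrac23\ell-(1+\delta)L\\
&+\tfrac12\beta LX(1+\eta)+2\nu X-(1+\delta)(\nu-1)X(1-\eta).
\end{align*}
This function is affine in each variable separately. Expanding it, we find
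\begin{align*}
B(X,0)&=\tfrac16(\ell+3\omega)+\delta(2+R)-\delta\big(L+1+\tfrac12\delta\bar\beta L\big)X,\\
B(0,\eta)&=B(0,0)-\big(\tfrac12+\delta\big)R\eta,\\
B(X,1)&=\tfrac23\ell-\delta\beta L+(X-1)\big(\tfrac12L-1-\delta(2+\beta L)\big).
\end{align*}
By \eqref{eq:relations} and $L>3$,
\begin{gather*}
\frac{\ell+3\omega}6=\delta\Big(L-\frac34\Big),\qquad \frac{\delta\bar\beta L}2=\frac{L(L-2)}{(4L-3)(L+1)}\le\frac14,\\
\delta\beta L\le\frac\ell6,\qquad \delta(L+2)\le\frac{10}{27}(L-2).
\end{gather*}
Consequently,
\begin{equation}\label{eq:edges}
\begin{aligned}
B(X,0)&\ge\delta\big(R+(L+\tfrac54)(1-X)\big)&&\text{for }X\ge0,\\
B(X,1)&\ge0&&\text{for }X\ge1 .
\end{aligned}
\end{equation}

\medskip
\noindent\textbf{Step 2} (The region $1\le X<1+\omega$). Here $R+(L+\frac54)(1-X)\ge\frac34\omega$. So $B(X,0)\ge0$ and $B(X,1)\ge0$, and therefore $B(X,\eta)\ge0$.

\medskip
\noindent\textbf{Step 3} (The region $0\le X\le1$). Put $t=1-X$. Then $B(X,\eta)=tB(0,\eta)+(1-t)B(1,\eta)$. By \eqref{eq:edges} and $(L+\frac54)/R\ge4/(5\omega)$,
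\[
\frac{B(X,\eta)}{\delta R}\ge1+\frac{4t}{5\omega}-\eta\Big(1+\frac t{2\delta}\Big).
\]
We insert \eqref{eq:barrier} and multiply by $(3-\omega)(1+\omega+2t)$. Since $(1-\omega)/(2\delta)=3+\frac{15}{4(L-2)}$, the resulting lower bound is
\[
\Phi=4\omega+\frac{8(3-\omega)}{5\omega}t^2+t\Big[(3-\omega)\Big(2+\frac{4(1+\omega)}{5\omega}\Big)-(3+\omega)\Big(3+\frac{15}{4(L-2)}\Big)\Big].
\]
The sum of the first two terms is at least $2t\sqrt{64/5}\ge7t$. Hence $\Phi\ge t\Psi$, where
\[
\Psi=\frac{28}5+\frac{12}{5\omega}-\frac{29\omega}5-\frac{15(3+\omega)}{4(L-2)} .
\]
If $\omega\le\frac14$, then $L-2\ge1$ gives $\Psi\ge\frac{55}4-\frac{195}{16}>0$. If $\omega\ge\frac14$, we use $L-2\ge3\omega/(1-\omega)$, which follows from \eqref{eq:relations}, and obtain
\[
\Psi\ge\frac{81}{10}-\frac{27}{20\omega}-\frac{91\omega}{20}.
\]
The right side is concave in $\omega$. It equals $25/16$ at $\omega=\frac14$ and $11/5$ at $\omega=1$. So $\Psi>0$ in both cases.

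\medskip
\noindent\textbf{Step 4} (Conclusion). We have shown that $F\ge0$ everywhere and that $F>0$ near the origin. If $\lambda_1(H_1)=0$, there is nothing to prove. Otherwise it is an eigenvalue with a positive eigenfunction $\psi$. Both $\psi$ and $\varphi$ are $O(r)$ at the origin and decay exponentially, so
\[
(\lambda_1(H_1)+\beta)\langle\psi,\varphi\rangle=\langle\psi,F\varphi\rangle>0 .\qedhere
\]
\end{proof}

\subsection{The radial sector}
The next lemma is a level-ordering result in the spirit of Baumgartner, Grosse and Martin \cite{BGM}. Their ladder operator is replaced here by a conformal Killing field.

\begin{lemma}\label{lem:radial}
If $-E<0$ is the second radial eigenvalue of $-\Delta-V$, then $\lambda_1(H_1)\le-E$.
\end{lemma}

\begin{proof}
Let $u$ be the corresponding eigenfunction. It has exactly one zero $r_0$, and we take $u>0$ for $r<r_0$. Put $U=V-E$. Since $u$ is a Dirichlet eigenfunction on $\{r>r_0\}$ and $V$ is decreasing, we have $U(r_0)>0$.

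On $\{U>0\}$, the function $\Theta=U^{-1/2}=P(1-EP^2)^{-1/2}$ is increasing and convex in $s=r^2$, by Lemma \ref{lem:convex}. Let $l(s)=l_0+l_1s$ be its tangent line at $s_0=r_0^2$. Then $l_1>0$ and $l(s_0)>0$. Define
\[
v=l(r^2)\,u'+(n-2)\,l_1ru .
\]
The operator $K=2x_1\,x\cdot\nabla+(n-2)x_1-|x|^2\partial_1$ satisfies $\Delta K=(K+4x_1)\Delta$, and $(l_0\partial_1+l_1K)u=v\,x_1/r$. From $\Delta u=-Uu$ we obtain
\[
(H_1+E)v=Su,\qquad S=l\,U'+4l_1rU .
\]

We claim that $Su\ge0$. On $\{U>0\}$ we have $S=4r\Theta^{-3}(l_1\Theta-l\,\Theta_s)$. The last factor is positive where $l\le0$. Where $l>0$, it has derivative $-l\,\Theta_{ss}\le0$, and it vanishes at $s_0$. On $\{U\le0\}$, which lies beyond $r_0$, both terms of $S$ are nonpositive. Thus $S\ge0$ for $r<r_0$ and $S\le0$ for $r>r_0$, which proves the claim.

If $\lambda_1(H_1)>-E$, then $(H_1+E)^{-1}$ preserves positivity, so $v\ge0$. This contradicts $v(r_0)=l(s_0)u'(r_0)<0$.
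\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
The operator $-\Delta-V$ has essential spectrum $[0,\infty)$, and its lowest eigenvalue is $-1$, with eigenfunction $Q$. In every non-radial sector it is bounded from below by $\lambda_1(H_1)$. By Lemma \ref{lem:radial}, all other negative radial eigenvalues obey the same bound. The theorem follows from Lemma \ref{lem:pwave}.
\end{proof}

\end{document}
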